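# Entropy and Information in Neural Spike Trains from the Fewest Repeats

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information carried by a spike train is measured by repeating a stimulus and estimating the entropy of the trial-to-trial noise. Methods that count words need a number of repeats that grows exponentially with the word length. We show how to avoid this cost when the influence of past spikes fades exponentially, with no assumption about how the neuron depends on the stimulus. From $K$ repeats of a stimulus lasting $n$ bins, with $\ln n$ at least a constant times $(\ln K)^2$, we estimate the noise entropy per bin with an error of order $1/[K\min(K,\ln n)]$. No estimator does better, even for neurons without memory. If firing probabilities stay away from zero and one, the optimal error for long stimuli falls exponentially with $K$. The same rates hold for the information when the response to unrepeated stimuli also has fading memory.

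---

Listen to the same recording twice, and your auditory nerve will answer with two different sequences of spikes. Part of each sequence describes the sound and part is noise. Strong, Koberle, de Ruyter van Steveninck and Bialek showed how to separate the two, in bits, without guessing which features of the stimulus a neuron represents [1]. Their method rests on repetition, and repeats are scarce. How many does it really take?

Divide a trial into $n$ bins of width $\Delta\tau$, so that the response is a string $X\in\{0,1\}^n$. A stimulus $s$ determines a distribution $P=P_s$ of responses, and $K$ repeats give $K$ independent samples from it. Averaging over stimuli gives a distribution $\bar P$. The noise entropy, total entropy and information are

$$
\mathcal N=\frac{H(P)}{n},\qquad \mathcal S=\frac{H(\bar P)}{n},\qquad R_{\rm info}=\mathcal S-\langle\mathcal N\rangle_s . \tag{1}
$$

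We use nats per bin; dividing by $\Delta\tau\ln2$ gives bits per second.

The procedure of Ref. [1] makes histograms of words of $T$ bins, extrapolates in the amount of data and in $1/T$, and checks the result against Ma's coincidence bound [2]. The noise entropy is the hard part. The distribution of words changes from moment to moment, so each histogram has only $K$ entries, however long the stimulus. Words must be long enough to span the memory of the neuron, but long words do not recur.

Later work improved the treatment of each histogram, using Bayesian priors [3] or polynomial approximation [4–6]. For an arbitrary distribution on $M$ words, the number of samples needed for a fixed accuracy is of order $M/\ln M$ [5,6], which is still exponential in $T$. The corresponding theory for Markov chains assumes fixed transition probabilities [7]. Optimal methods for many independent coins, each tossed a few times, cover neurons without memory [8]. Other approaches truncate an expansion in firing rates or correlations [9], or assume conditional independence [10]. To our knowledge, the optimal dependence on the number of repeats has not been known for noise that has memory and varies in time.

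Some limit on memory is needed, as it is for the extrapolation in Ref. [1]. Let $g_t(a|y)$ be the probability that $X_t=a$, given the stimulus and the earlier responses $y$. We assume that, for some $B>0$ and $0<\theta<1$,

$$
g_t(a|y)\le e^{B\theta^k}g_t(a|y')\quad\text{whenever $y,y'$ agree in their last $k\ge0$ bins.} \tag{2}
$$

The dependence on $t$, and hence on the stimulus, is arbitrary. The memory can be nonlinear and of unbounded range, and firing probabilities can be arbitrarily close to zero or one. One example is a logistic neuron with any input and with spike-history weights obeying $\sum_{j>k}|\omega_j|\le B\theta^k$.

Write $p_t(a)=P(X_t=a)$. By the *optimal error* we mean the smallest worst-case root mean square error of any estimator built from the spike trains. The positive constants $c,C,C_0$ depend only on $B$ and $\theta$, and on $\eta$ where it appears. The estimators may use these parameters, and $c,C$ may change from line to line.

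**Theorem 1.** *If $K\ge2$ and $\ln n\ge C_0(\ln K)^2$, the optimal error for $\mathcal N$ in the class (2) lies between $c\varepsilon$ and $C\varepsilon$, where*

$$
\varepsilon=\frac1{K\min(K,\ln n)} . \tag{3}
$$

**Theorem 2.** *Suppose in addition to (2) that all $p_t(a)\ge\eta$, where $0<\eta<1/2$. If $K\ge2$ and $n\ge K^{C_0K}$, the optimal error lies between $e^{-CK}$ and $Ce^{-cK}$.*

Both lower bounds hold already for neurons without memory. Fading memory therefore changes only the constants.

To see what is gained, consider any estimator that is a sum of statistics of windows of at most $T\le n/2$ bins. This includes histogram estimates and their extrapolations with fixed weights. Compare fair coin tosses with a neuron that starts with $T$ fair tosses and then copies $X_{t-T}$ with probability $(1+\zeta)/2$, where $\zeta=\min(B/3,1/2)\,\theta^T$. Both satisfy (2), and every window of $T$ bins is uniformly distributed under both. Their entropies per bin differ by at least $\zeta^2/4$, so the estimator has bias at least $c\theta^{2T}$ for one of them.

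For fair coins, a given window is unlikely to contain any repeated word once $2^T\gg K^2$. If we keep $2^T\le K^2$, the bias is at least

$$
cK^{-4\log_2(1/\theta)} .
$$

This exponent tends to zero as the memory lengthens. For 3 ms bins and a decay time of 30 ms it is about $0.58$. For long stimuli, Theorems 1 and 2 replace it by $K^{-2}$ and $e^{-cK}$.

Our estimators use words much too long to recur, and the argument has four parts. First, we embed the probability of a word in a generating function that has no complex zeros near $[0,1]$. Second, we recover its logarithm from a few Taylor coefficients, each of which needs few repeats. This is Barvinok's interpolation method [11], applied to coefficients that are estimated from data. Third, we handle rare spikes by regularizing the $j$th term at a resolution that depends on $j$, which gives the exact rate (3). Finally, we prove the lower bounds by matching moments, following Refs. [6,8].

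We begin with the generating function. Fix a window $I$ and a word $x$ of positive probability in it. Abbreviate $p_t=p_t(x_t)$, let $Y$ be a trial drawn from $P$, and define

$$
Z(v)=\mathbb E\prod_{t\in I}\left[1+v_t\left(\frac{\mathbf 1\{Y_t=x_t\}}{p_t}-1\right)\right]. \tag{4}
$$

Then $Z(0,\dots,0)=1$ and $Z(1,\dots,1)=P(x)/\prod_{t\in I}p_t$. Let $U_\delta$ be the set of complex numbers at distance less than $\delta$ from $[0,1]$.

**Lemma 1.** *There is a $\delta\in(0,1)$, depending only on $B$ and $\theta$, such that $Z(v)\ne0$ whenever all $v_t\in U_\delta$. Moreover, given two histories up to time $i$, the conditional distributions of $(X_t)_{t>i'}$ differ by at most $Ce^{-c(i'-i)}$ in total variation, for all $i'\ge i$.*

The proof is a transfer operator argument, of the kind used for analyticity in one-dimensional Gibbs systems and hidden Markov chains [12]. We need it to be uniform in the stimulus and in the $p_t$, so we give it in full.

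*Proof.* In each bin keep only the symbols with $p_t(a)>0$. Since $p_t(a)$ is an average of $g_t(a|\cdot)$, the ratio $\phi_t(y)=g_t(y_t|y_{<t})/p_t(y_t)$ lies in $[e^{-B},e^B]$. We can write

$$
Z(v)=\sum_y\prod_{t=1}^n\mu_t(y_t)\phi_t(y),\qquad \mu_t(a)=(1-v_t)p_t(a)+v_t\mathbf 1\{a=x_t\},
$$

with $v_t=0$ outside $I$. Replacing $v_t$ by the nearest point of $[0,1]$ gives a probability distribution $\mu_t^0$ with $\sum_a|\mu_t(a)-\mu_t^0(a)|\le2\delta$.

For a history $y$ of length $i$, let $V_i(y)>0$ be the sum of $\prod_{t>i}\mu_t^0\phi_t$ over all continuations of $y$. Let $\tilde V_i(y)$ be the same sum with $\mu_t$ in place of $\mu^0_t$, and put $f_i=\tilde V_i/V_i$. Then $f_n=1$, and we must show that $f_0\ne0$.

Fix a block length $\ell$, chosen below, and append silent bins so that $\ell$ divides $n$. Then $f_i=\tilde{\mathcal L}f_{i+\ell}$, where

$$
(\tilde{\mathcal L}f)(y)=\sum_w\mu(w)\Phi(y,w)f(yw),\qquad 
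\Phi(y,w)=\frac{V_{i+\ell}(yw)\prod_{t=i+1}^{i+\ell}\phi_t(yw)}{V_i(y)} .
$$

Here $w$ runs over the next $\ell$ bins and $\mu(w)=\prod_t\mu_t(w_t)$. Let $\mathcal L$ be the same operator with $\mu^0$ in place of $\mu$. Its weights are nonnegative and sum to one.

Put $b=2B/(1-\theta)$. Suppose $y,y'$ agree in their last $k$ bins. By (2), exchanging them changes any product of later factors $\phi_t$ by a factor of at most $e^{b\theta^k/2}$. This applies to both the numerator and the denominator of $\Phi$. The denominator is also an average of the numerators over $w$, and any two of these differ by a factor of at most $e^{2B\ell+b/2}$. Hence

$$
\Phi(y,w)\le e^{b\theta^k}\Phi(y',w),\qquad \Phi\le e^{2B\ell+b/2}. \tag{5}
$$

Let $\operatorname{var}_kf$ be the largest value of $|f(y)-f(y')|$ over such pairs, and let $\operatorname{Lip}f=\sup_{k\ge0}\theta^{-k}\operatorname{var}_kf$. By (5), the weights of $\mathcal L$ at $y$ and $y'$ differ by at most $1-e^{-b\theta^k}$ in total variation. Therefore

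$$
\operatorname{var}_k(\mathcal Lf)\le\theta^{k+\ell}\operatorname{Lip}f+(1-e^{-b\theta^k})\operatorname{var}_0f .
$$

Set $\gamma=e^{-b}/(2b)$ and $\kappa=1-e^{-b}/2$, and choose $\ell$ so that $(1+\gamma)\theta^\ell\le\kappa\gamma$. For the seminorm $[f]=\operatorname{var}_0f+\gamma\operatorname{Lip}f$ we obtain

$$
[\mathcal Lf]\le(1+\gamma)\theta^\ell\operatorname{Lip}f+(1-e^{-b}+\gamma b)\operatorname{var}_0f\le\kappa[f]. \tag{6}
$$

Write $\|f\|=\sup|f|$. The bounds (5) control both $\Phi$ and its Lipschitz constant in $y$. Since $\sum_w|\mu(w)-\mu^0(w)|\le(1+2\delta)^\ell-1$, there is a $C_1=C_1(B,\theta)$ with

$$
\|(\tilde{\mathcal L}-\mathcal L)f\|+[(\tilde{\mathcal L}-\mathcal L)f]\le C_1\delta\,(\|f\|+[f]).
$$

Take $\beta=(1-\kappa)/2$ and $\delta\le\beta^2/(4C_1)$. Suppose $\|f\|>0$ and $[f]\le\beta\|f\|$. All values of $f$ are within $\beta\|f\|$ of one with largest modulus, so $|\mathcal Lf|\ge(1-\beta)\|f\|$ everywhere. It follows that

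$$
|\tilde{\mathcal L}f|\ge(1-\beta-\beta^2/2)\|f\|>0,\qquad 
[\tilde{\mathcal L}f]\le(\kappa\beta+\beta^2/2)\|f\|\le\beta\|\tilde{\mathcal L}f\| .
$$

Thus $\tilde{\mathcal L}f$ satisfies the same two conditions. Induction from $f_n=1$ gives $f_0\ne0$.

For the second claim take $v=0$, so that $\mathcal L$ is the $\ell$-step transition operator of $P$. Put $i''=i+\ell\lfloor(i'-i)/\ell\rfloor$. The probability $f$ of an event in the bins after $i'$, given the history up to $i''$, has $\operatorname{var}_kf\le\min(1,b\theta^k)$, and hence $[f]\le2$. Now apply (6) repeatedly. ∎

We draw two consequences. Since $U_\delta$ is convex, $G=\ln Z$ is analytic on $U_\delta^I$, with $G(0)=0$. The function $Z$ is affine in each variable, and its zero in that variable, if any, lies outside $U_\delta$. Hence $|\partial G/\partial v_t|\le2/\delta$ on $U_{\delta/2}^I$, and

$$
|G(v)-G(v')|\le\frac2\delta\sum_{t\in I}|v_t-v_t'|,\qquad v,v'\in U^I_{\delta/2}. \tag{7}
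$$

Next, consider statistics $F_i$ of the $K$ trials, each bounded by $M$. Suppose they depend on windows of at most $T$ bins that end at distinct times, where $T\ge K$. Total variation is subadditive over independent trials. By Lemma 1, windows separated by $k$ bins therefore give a covariance of at most $CM^2\min(1,Ke^{-ck})$. Summing over pairs,

$$
\operatorname{Var}\Big(\frac1n\sum_iF_i\Big)\le\frac{CM^2T}{n}. \tag{8}
$$

We now pass from Taylor coefficients at zero to the value at one, using a conformal map as in Ref. [11].

**Lemma 2.** *For $0<\delta\le1$ there are $r\in(0,1)$ and real numbers $c_{jk}$, with $|c_{jk}|\le2^k$, that have the following property. Let $f$ be analytic and bounded on $U_\delta$, with Taylor series $\sum_{k\ge1}f_k\lambda^k$ at zero, and put $a_j(f)=\sum_{k=1}^jc_{jk}f_k$. Then*

$$
f(1)=\sum_{j\ge1}a_j(f),\qquad |a_j(f)|\le r^j\sup_{U_\delta}|f| . \tag{9}
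$$

*Proof.* Put $\sigma=\delta/2$, $\alpha=1-e^{-1-1/\sigma}$ and $\psi(u)=-\sigma\ln(1-\alpha u)$. For $|u|\le1$ we have $|\operatorname{Im}\psi|<\pi\sigma/2$ and $-\sigma<\operatorname{Re}\psi\le1+\sigma$. So $\psi$ maps the unit disk into $U_\delta$, and $|\psi|\le2$. Also $\psi(r)=1$ for $r=(1-e^{-1/\sigma})/\alpha<1$.

Let $c_{jk}$ be $r^j$ times the coefficient of $u^j$ in $\psi^k$. Then $a_j(f)$ is the $j$th term in the Taylor series of $f\circ\psi$, evaluated at $r$. Cauchy's estimates give both bounds. ∎

To count repeats, say that a quantity depending on $x$ and $P$ has *cost* $(D,M)$ if it is the expectation of a known function, bounded by $M$, of $x$ and at most $D$ independent trials seen in $I$. For a sum we reuse the trials and add the bounds. For a product we use separate trials, so the $D$'s add and the $M$'s multiply. If $F(x)$ has cost $(K-1,M)$, taking $x$ from the remaining trial gives an unbiased estimator of $\mathbb EF(X_I)$ that is bounded by $M$.

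Suppose $f=\ln(1+\sum_{k\ge1}z_k\lambda^k)$, where each $z_k$ has cost $(kD,M^k)$ and $M\ge1$. Then

$$
f_k=\sum_{\nu\ge1}\frac{(-1)^{\nu-1}}{\nu}\sum_{\substack{k_1+\dots+k_\nu=k\\ k_i\ge1}}z_{k_1}\cdots z_{k_\nu}
$$

has $2^{k-1}$ terms, and so has cost $(kD,(2M)^k)$. Since $|c_{jk}|\le2^k$,

$$
a_j(f)\ \text{has cost}\ \big(jD,(8M)^j\big). \tag{10}
$$

The number of repeats in (10) does not involve the length of the word.

*The upper bound in Theorem 2.* Let $d(x,Y)$ be the number of bins of $I$ in which $Y$ differs from $x$, and put

$$
W(\lambda)=\mathbb E\,(1-\lambda)^{d(x,Y)} .
$$

Then $W(1)=P(x)$, whose average over $x$ is Ma's coincidence probability. The Taylor coefficients of $\ln W$ at zero are, up to fixed factors, the factorial cumulants of the distance $d$. These can be estimated even if no coincidence ever occurs.

Comparison with (4) gives

$$
W(\lambda)=Z(v)\prod_{t\in I}(1-\lambda+\lambda p_t),\qquad v_t=\frac{\lambda p_t}{1-\lambda+\lambda p_t}.
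$$

Let $\lambda$ be within $\eta\delta/4$ of some $\lambda_0\in[0,1]$. Each denominator then has real part at least $\eta/2$. Also $v_t(\lambda_0)\in[0,1]$, and

$$
|v_t(\lambda)-v_t(\lambda_0)|\le2|\lambda-\lambda_0|/\eta<\delta/2 .
$$

By (7), $\ln W$ is analytic on $U_{\eta\delta/4}$ and bounded there by $C|I|$. We apply Lemma 2 on this domain.

The coefficient of $\lambda^k$ in $W$ is $(-1)^k\mathbb E\binom dk$, which has cost $(k,|I|^k)$. By (9) and (10), the sum $\sum_{j<K}a_j(\ln W)$ is within $C|I|r^K$ of $\ln P(x)$ and has cost $(K-1,(C|I|)^K)$. We thus have an estimator of the entropy $H_I$ of the window, with bias at most $C|I|r^K$.

Now write $n\mathcal N=\sum_tH(X_t|X_{<t})$. By (2), conditioning on only the last $K$ bins changes each term by at most $B\theta^K$. Each truncated term is a difference of two window entropies with $|I|\le K+1$. Estimating these and averaging over $t$ gives a bias of at most $C(\theta^K+Kr^K)$. By (8) the variance is at most $(CK)^{2K+1}/n$, which is below $e^{-K}$ when $C_0$ is large. ∎

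Spikes can be very improbable at some moments, and then the last argument fails, because its domain of analyticity shrinks with $\eta$. The domain in Lemma 1 does not shrink, but (4) contains $1/p_t$, which has no unbiased estimator. We replace it by a polynomial.

For integers $m,L\ge1$, write $u=(1-p)^m=\cos^2\vartheta$, and define

$$
\rho_L(p)=\frac{\cos^2\vartheta\,\sin^2L\vartheta}{L^2\sin^2\vartheta},\qquad 
q_L(p)=\frac{1-\rho_L(p)}p,\qquad Q_L(p)=\int_p^1q_L(p')\,dp' .
$$

We have $\rho_L(0)=1$ and $0\le\rho_L\le1$ on $[0,1]$. Since $1/u\ge1+mp$,

$$
\rho_L(p)\le\frac1{mL^2p},\qquad 
0\le-\ln p-Q_L(p)=\int_p^1\frac{\rho_L(p')}{p'}\,dp'\le\frac1{mL^2p}. \tag{11}
$$

In terms of the Chebyshev polynomial $\mathsf T_L$,

$$
\rho_L=\frac{u\,[1-\mathsf T_L(2u-1)]}{2L^2(1-u)} .
$$

The coefficients of $\mathsf T_L(2u-1)$ alternate in sign, so their absolute sum is $|\mathsf T_L(-3)|\le6^L$. Division by $1-u$ replaces coefficients by partial sums. Hence $\rho_L$ has degree $L$ in $u$, with absolute coefficient sum at most $6^L$. By the same reasoning $q_L$ has degree $mL-1$ in $1-p$, with absolute coefficient sum at most $mL7^L$.

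Now $(1-p_t)^k$ is the probability that $k$ trials all differ from $x$ in bin $t$. So $q_L(p_t)$ has cost $(mL-1,mL7^L)$, and $Q_L(p_t)$ has cost $(mL,mL7^L)$.

*The upper bound in Theorem 1.* Apply Lemma 2 on $U_{\delta/2}$, and choose

$$
T=K^2,\quad J=\Big\lceil\frac{2\ln K}{\ln(1/r)}\Big\rceil,\quad 
\Lambda=\Big\lfloor\frac{\min(K,\ln n)}{16}\Big\rfloor,\quad 
m=\Big\lfloor\frac{K-1}{2\Lambda}\Big\rfloor,\quad L_j=\Big\lfloor\frac\Lambda j\Big\rfloor .
$$

We may assume that $K$ exceeds a constant, since otherwise the estimate zero suffices. Then $\Lambda\ge J$, and for $1\le j\le J$,

$$
2jmL_j\le K-1,\qquad \frac1{mL_j^2}\le Cj^2\varepsilon . \tag{12}
$$

For a window with $|I|\le T$, define

$$
f(\lambda)=G(\lambda,\dots,\lambda),\qquad f^{(L)}(\lambda)=G\big((\lambda[1-\rho_L(p_t)])_{t\in I}\big).
$$

Both are analytic on $U_{\delta/2}$, because this set is convex and contains zero. Equations (7) and (11) give

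$$
|f|\le C|I|,\qquad |f-f^{(L)}|\le\frac C{mL^2}\sum_{t\in I}\frac1{p_t}. \tag{13}
$$

The exact identity $-\ln P(x)=-\sum_t\ln p_t-f(1)$ suggests the approximation

$$
F_I(x)=\sum_{t\in I}Q_\Lambda(p_t)-\sum_{j=1}^Ja_j\big(f^{(L_j)}\big). \tag{14}
$$

Higher terms receive a coarser approximation to $1/p_t$, which the factor $r^j$ in (9) makes harmless. Indeed, by (9) and (11)–(13),

$$
|F_I(x)+\ln P(x)|\le C\varepsilon\Big(1+\sum_{j\ge1}j^2r^j\Big)\sum_{t\in I}\frac1{p_t}+C|I|r^J .
$$

The mean of $1/p_t(X_t)$ is at most two, however rare the spikes are. Since $r^J\le K^{-2}\le\varepsilon$,

$$
|\mathbb EF_I(X_I)-H_I|\le C|I|\varepsilon . \tag{15}
$$

It remains to find the cost of (14). We have

$$
e^{f^{(L)}(\lambda)}=\mathbb E\prod_{t\in I}\big[1+\lambda q_L(p_t)(\mathbf 1\{Y_t=x_t\}-p_t)\big].
$$

The coefficient of $\lambda^k$ is a sum, over at most $T^k$ sets $A\subset I$ of size $k$, of the terms

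$$
\prod_{t\in A}q_L(p_t)\;\cdot\;\mathbb E\prod_{t\in A}(\mathbf 1\{Y_t=x_t\}-p_t).
$$

The last expectation has cost $(k+1,1)$: use one trial for $Y$ and a separate trial for each $p_t$. For $L=L_j$, the coefficient therefore has cost $(2kmL_j,(TK7^{L_j})^k)$. By (10) and (12), $F_I$ has cost $(K-1,M)$, where

$$
M\le(J+1)(8K^3)^J7^\Lambda\le e^{C(\ln K)^2}n^{1/8}.
$$

Cut the trial into consecutive windows of $T$ bins, the last possibly shorter. Our estimate of $\mathcal N$ is the sum of the unbiased estimators of $\mathbb EF_I(X_I)$, divided by $n$. By (8) its variance is at most $e^{C(\ln K)^2}n^{-3/4}$, which is below $K^{-4}$ when $C_0$ is large.

By (2), conditioning on the past changes the probability of a word by a factor of at most $e^{b/2}$. Each window thus shares at most $b/2$ nats with its past, and

$$
0\le\sum_IH_I-H(P)\le\frac{bn}{2T}.
$$

With (15) and $T=K^2$, the total bias is at most $C\varepsilon$. ∎

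We turn to the lower bounds. Take a neuron without memory that fires in bin $t$ with probability $\pi_t$. Draw the $\pi_t$ independently from one of two distributions, $\nu_0$ or $\nu_1$. Let $h$ be the binary entropy function, and let $\Delta$ be the gap between the two means of $h(\pi)$.

Under either choice, $\mathcal N=n^{-1}\sum_th(\pi_t)$ has standard deviation at most $n^{-1/2}$. Suppose that $n^{-1/2}\le\Delta/10$, and that the two distributions of the whole data set are within $1/2$ in total variation. An estimator with worst-case error $\Delta/10$ would, by Chebyshev's inequality, identify the choice with each error probability at most $4/25$. The two error probabilities must sum to at least $1/2$, so the optimal error is at least $\Delta/10$. It remains to construct $\nu_0$ and $\nu_1$.

*The lower bound in Theorem 1.* We use two standard facts [6,13]:

- There is a $c_0>0$ such that, for every $L\ge1$, the uniform distance on $[0,1]$ from $\pi\ln\pi$ to the polynomials of degree at most $L$ is at least $c_0/L^2$.
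- If a continuous function on a compact interval is at distance $E$ from these polynomials, there are two distributions on the interval whose first $L$ moments agree and whose means of the function differ by $2E$.

Put $L=\min(K,\lceil3\ln n\rceil)$ and $\pi_*=\alpha_0L/K$. Here $\alpha_0\le1/(4e)$ is a constant small enough that $k\alpha_0^k\le c_0/2$ for all $k\ge1$. By scaling, the distance for $\pi\ln\pi$ on $[0,\pi_*]$ is at least $c_0\pi_*/L^2$. On this interval $(1-\pi)\ln(1-\pi)$ is within $\pi_*^{L+1}/L\le c_0\pi_*/(2L^2)$ of its Taylor polynomial of degree $L$. We obtain $\nu_0,\nu_1$ on $[0,\pi_*]$ with $L$ equal moments and

$$
\Delta\ge\frac{c_0\alpha_0}{KL}\ge c\varepsilon .
$$

A pattern of $K$ outcomes in one bin has probability $\pi^k(1-\pi)^{K-k}$. Summed over all patterns, the absolute coefficients of $\pi^j$ total $\binom Kj2^j$. The total variation distance for one bin is therefore at most

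$$
\sum_{L<j\le K}\binom Kj(2\pi_*)^j\le\sum_{L<j\le K}2^{-j}.
$$

This vanishes if $L=K$ and is at most $n^{-2}$ otherwise. The distance for all $n$ bins is at most $1/n$, and $n^{-1/2}\le\Delta/10$ when $C_0$ is large. ∎

*The lower bound in Theorem 2.* Let $L$ be the even number in $\{K+1,K+2\}$. Give the point $\eta+i(1-2\eta)/L$, for $0\le i\le L$, the weight $2^{1-L}\binom Li$. Assign even $i$ to $\nu_0$ and odd $i$ to $\nu_1$. The difference of the two means of any function is then $2^{1-L}$ times its $L$th finite difference. The first $K$ moments agree, so the data have identical distributions.

Since $|h^{(L)}(\pi)|=(L-2)!\,[\pi^{1-L}+(1-\pi)^{1-L}]\ge(L-2)!$, the mean value theorem for finite differences gives

$$
\Delta\ge2^{1-L}\Big(\frac{1-2\eta}L\Big)^L(L-2)!\ge e^{-CK}.
$$

Again $n^{-1/2}\le\Delta/10$ when $C_0$ is large. ∎

To measure information, draw one stimulus from the ensemble and present it $K$ times. Then present $K$ further independent stimuli once each. The second set of trials consists of independent samples from $\bar P$.

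**Theorem 3.** *Consider neurons and stimulus ensembles for which $\bar P$ and every $P_s$ satisfy (2), and $\operatorname{Var}_s\mathcal N\le n^{-1/2}$. With these $2K$ trials, the optimal error for $R_{\rm info}$ obeys the bounds of Theorem 1, under the same conditions on $K$ and $n$. If also $p_t(a)\ge\eta$ for every stimulus, it obeys the bounds of Theorem 2, under the conditions of that theorem.*

The variance condition asks only that one long stimulus be representative of the ensemble.

*Proof.* Apply the same estimator to the two sets of trials and subtract. The choice of the repeated stimulus adds an error of at most $n^{-1/4}$, which is absorbed in either upper bound when $C_0$ is large.

For the lower bounds, let the stimulus be the sequence $(\pi_t)$ constructed above. Then $\operatorname{Var}_s\mathcal N\le1/n$. Since $\nu_0$ and $\nu_1$ have the same mean, they give the same memoryless $\bar P$. The unrepeated trials do not help to distinguish them, and their values of $R_{\rm info}$ differ by $\Delta$. The same testing argument applies. ∎

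These results concern rates of convergence, and we have not tested the estimators on data. The constants from our proof grow very rapidly with $B/(1-\theta)$, so the theorems do not establish an advantage at the size of present experiments. Condition (2) allows relative refractoriness of any finite strength, but it excludes an absolute refractory period that forbids spikes in later bins. We have also not determined the optimal error for stimuli shorter than the theorems require.

Within these limits, the sampling problem met in Ref. [1] can be removed. The distances between spike trains determine their entropy long before any two of them coincide. For long stimuli, an accuracy $\epsilon$ takes of order $\epsilon^{-1/2}$ repeats, or of order $\ln(1/\epsilon)$ when firing probabilities stay away from zero and one. Up to constant factors, these are the numbers required for a neuron with no memory at all.
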